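\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rise}{rise}

\title{Self-Trapping of a Driven Tagged Particle\\ in Symmetric Exclusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a driven tagged particle in a symmetric exclusion process on $\mathbb Z$ in which particles can jump over each other. The conjecture of Landim, Olla and Volchan, as formulated by Wang, says that a nonzero drift then forces the displacement to grow linearly. We disprove it. For a family of range-two jump rates with nonempty interior and arbitrarily large drift, and for a whole interval of densities, the displacement is almost surely $O(\sqrt t)$. We also prove that the zero-speed phase predicted by Miron, Mukamel and Posch exists. The proofs use a heat equation with a sink of maximal strength and a renormalization of the trajectory.
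\end{abstract}

\section{Introduction}

Place red particles and one tagged green particle on $\mathbb Z^d$, with no two on the same site. A red particle attempts a jump of size $z$ at rate $p(z)=p(-z)$, the tagged particle attempts it at rate $q(z)$, and an attempt succeeds if its target is vacant. This is the symmetric exclusion process (SEP) with a driven tagged particle. We write $X_t$ for the displacement of the tagged particle and call $\sum_z zq(z)$ its drift. Our question is whether a nonzero drift produces a nonzero speed.

When $q=p$, the Bernoulli measures are reversible for the environment seen from the tagged particle, and $X_t$ is well understood \cite{Ar,KV,Sa}. For finite-range rates it is diffusive, except for nearest-neighbor jumps on $\mathbb Z$, where the order of the particles is preserved and $X_t$ is of order $t^{1/4}$.

In that exceptional case, Landim, Olla and Volchan \cite{LOV} proved that a driven particle travels only a distance of order $\sqrt t$, because it has to push all the particles in front of it. One expects this obstruction to disappear once particles can pass each other. Wang \cite{Wa} states their conjecture in the following form: \emph{if the drift is nonzero, and either $d\ge2$, or $d=1$ and $p$ is not nearest-neighbor, then $X_t$ grows linearly in $t$.}

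Loulakis \cite{Lo} proved partial results in this direction for $d\ge3$, and Komorowski and Olla \cite{KO} treated an environment with a spectral gap. In $d=1$, Wang \cite{Wa} found an explicit positive speed when the red particles that fall behind the tagged particle are removed. He also showed that, for asymmetric $p$, the speed and the drift can have opposite signs \cite{Wa2}.

In this article we show that the conjecture is false in $d=1$ (Theorem \ref{thm:main}). The failure is not an accidental zero of a speed that changes sign. It persists when the three rates of our example and the density are varied.

The tagged particle of the example runs to the right very quickly until it touches a red particle. Less quickly, it jumps two steps back. When a red particle reaches it from behind, it jumps behind that particle and blocks it. It thus builds a nearly full stretch in front and a nearly empty stretch behind. Red particles leak backwards at a positive rate, but almost all of them return and are captured again. Steady motion would have to leave the ambient density behind, and the leak cannot supply it. So the return of the leaked particles, which the removal rule of \cite{Wa} suppresses, can destroy the speed.

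There are two difficulties in proving this. The number of leaks is of order $t$, while their net effect must be shown to be $O(\sqrt t)$, and the tagged particle moves in a way that depends on the leaked particles. Moreover, capture fails when the two sites behind the tagged particle are both occupied, and this state can last arbitrarily long. We have neither an explicit invariant measure nor a monotone coupling to work with.

The model belongs to two contexts. The first is random walks in dynamic random environments. A nearest-neighbor walk that does not act on the SEP has a speed that is strictly monotone in the density \cite{HKT,CKR}, so the speed cannot vanish on an interval. With feedback the situation is different. Miron, Mukamel and Posch \cite{MMP} predicted, from a mean-field calculation and simulations on a ring, a phase of zero velocity for a tagged particle that exchanges places with its neighbors. Their picture of a jam that survives overtaking is the closest earlier work, and it motivates our example. Theorem \ref{thm:mmp} proves that their phase exists on $\mathbb Z$. We know of no earlier proof.

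The second context is particle systems with moving boundaries. The heuristic limit of our example is a two-phase Stefan problem; see \cite{LV} for a microscopic model of such a problem. Our proof borrows two general ideas. One is De Giorgi's improvement of flatness, from the regularity theory of interfaces. The other is the hierarchical treatment of sparse errors, as in \cite{Ga}.

\section{Notations and Main Results}

Let $\xi_t\in\{0,1\}^{\mathbb Z\setminus\{0\}}$ record the red particles relative to the tagged particle. Its generator acts on local functions by
\begin{align*}
L\phi(\xi)={}&\sum_{x,y\ne0}p(y-x)\,\xi(x)(1-\xi(y))\,\bigl[\phi(\xi^{x,y})-\phi(\xi)\bigr]\\
&+\sum_z q(z)\,(1-\xi(z))\,\bigl[\phi(\theta_z\xi)-\phi(\xi)\bigr].
\end{align*}
Here $\xi^{x,y}$ exchanges the values at $x$ and $y$, while $(\theta_z\xi)(x)=\xi(x+z)$ for $x\ne-z$ and $(\theta_z\xi)(-z)=0$. Let $X_0=0$, and let $N_t$ be the net number of red particles that have passed from the right of the tagged particle to its left. For a small $\lambda>0$ we assume:
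\begin{itemize}
\item[A1] (Range Two) $p(\pm1)=1$, $p(\pm2)=p_2\in(0,\lambda]$, and $p=0$ otherwise.
\item[A2] (Fast Tagged Particle) $q(-2)=q_{-2}\ge1/\lambda$, $q(1)=q_1\ge q_{-2}^2/\lambda$, and $q=0$ otherwise.
\item[A3] (Density) $n^{-1}\sum_{x=1}^n\xi_0(x)$ and $n^{-1}\sum_{x=1}^n\xi_0(-x)$ both tend to $\rho$.
\end{itemize}
The drift $q_1-2q_{-2}$ is positive and can be arbitrarily large. Assumption A3 holds almost surely under the Bernoulli measure with density $\rho$.

Our first theorem is the counterexample.

\begin{theorem}\label{thm:main}
For every $\delta\in(0,\frac14)$ there are $\lambda>0$ and $C<\infty$ such that, under A1--A3 with $\rho\in[\delta,\frac12-\delta]$,
\begin{equation}\label{eq:main}
\limsup_{t\to\infty}\frac{|X_t|+|N_t|}{\sqrt t}\le C\qquad\text{almost surely.}
\end{equation}
In particular, $X_t/t\to0$ almost surely.
\end{theorem}

Our second theorem concerns the model of \cite{MMP}. There the red particles make nearest-neighbor jumps at rate $1$ in each direction. The tagged particle exchanges places with the content of site $\pm1$ at rate $r_i^\pm$ when $\xi(\pm1)=i$.

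\begin{theorem}\label{thm:mmp}
For all $\delta\in(0,\frac14)$ and $r_0^+,r_1^->0$, there are $\lambda>0$ and $C<\infty$ such that \eqref{eq:main} holds in this model whenever $r_1^+,r_0^-\le\lambda$ and A3 holds with $\rho\in[\delta,1-\delta]$.
\end{theorem}

\begin{remark}\rm
The rates in A2 are not of the constant-force form $q(z)=p(z)e^{Ez}$. Theorem \ref{thm:main} does not contradict the conjecture for such rates, or in $d\ge2$. We do not prove a matching lower bound in \eqref{eq:main}, and we do not locate the boundary of the zero-speed phase.
\end{remark}

We outline the proof. In Section \ref{sec:aux} we encode the configuration by a height function with slopes in $[0,1]$. Up to small errors it solves the heat equation with a sink at the tagged particle. The sink has strength $1$ unless site $-1$ is occupied. This is the largest strength that a stationary sink can have, since the slope cannot jump by more than $1$.

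In Section \ref{sec:heat} we exploit this maximality. A sink that is nearly stationary and nearly always on must absorb particles from the left and vacancies from the right. In Section \ref{sec:scales} we pass this information from one scale to the next, and we control the time during which the sink is off. In Section \ref{sec:ren} we remove the rare failures and prove the theorems.

Until the last subsection we work under the assumptions of Theorem \ref{thm:main}. Constants $C,c$ and implied constants depend only on $\delta$, unless a subscript says otherwise.

\section{Auxiliary Processes and Microscopic Estimates}\label{sec:aux}

Deleting the site of the tagged particle gives the sequence
\[
\sigma_t(y)=\xi_t(y-X_t-1)\quad(y\le X_t),\qquad \sigma_t(y)=\xi_t(y-X_t)\quad(y>X_t).
\]
Define the \emph{height function} by $h_t(X_t)=N_t$ and $h_t(y)-h_t(y-1)=\sigma_t(y)$, and interpolate it linearly. It is nondecreasing and $1$-Lipschitz.

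A forward jump of the tagged particle leaves $h$ unchanged. So does a back jump over a vacant site, which we call \emph{idle}. A back jump over a red particle is a \emph{capture}; it lowers $N$ by one and raises $h$ by one at a single integer. A red jump from site $1$ to site $-1$ is a \emph{leak}; it is the only transition that raises $N$.

An idle jump is almost always undone at once. To hide these excursions, let $G_t$ be the number of consecutive vacant sites immediately to the right of the tagged particle, and put
\[
Z_t=X_t+\min(G_t,2),\qquad V_t=(Z_t,N_t).
\]
Then $h_t(Z_t)=N_t$. In the norm $\|(a,b)\|=|a|+|b|$, the jumps of $V$ have size at most $5$.

Put $f_t=\xi_t(-1)$, and call the time $t$ \emph{frozen} if $f_t=1$. The \emph{activity clock} and its inverse are
\[
A_t=\int_0^t(1-f_s)\,ds,\qquad \tau(\alpha)=\inf\{t:A_t\ge\alpha\}.
\]
Leaks and idle jumps occur only while this clock runs.

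Almost surely $A_\infty=\infty$. Indeed, whenever one of the sites $-1,-2$ is vacant, the clock has a chance bounded below of advancing by a fixed amount. So on $\{A_\infty<\infty\}$ these sites are eventually occupied forever, and the tagged particle stops. This is impossible, because a vacancy on its left performs a recurrent random walk until it reaches $\{-1,-2\}$.

For $\gamma\in[\delta/8,\delta/2]$ and a time interval $I$, define
\begin{gather*}
\Psi_\gamma(a,b)=b-\rho a+\gamma\|(a,b)\|,\\
\osc(I)=\sup_{s,t\in I}\|V_t-V_s\|,\qquad
\rise_\gamma(I)=\sup_{s\le t\text{ in }I}\Psi_\gamma(V_t-V_s).
\end{gather*}
The function $\Psi_\gamma$ is sublinear, increasing in $\gamma$, and at most $2\|\cdot\|$. We aim to show that $\rise_\gamma[0,t]=O(\sqrt t)$. If $I_1,\dots,I_m\subset I$ have disjoint interiors, then
\begin{equation}\label{eq:tv}
\gamma\sum_i\osc(I_i)\le\osc(I)+2m\rise_\gamma(I).
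\end{equation}
To see this, choose in each $I_i$ two times that realize its oscillation, and add the increments of $N-\rho Z$ between all consecutive chosen times.

Let $g_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t}$. For $t\ge S$ set
\begin{equation}\label{eq:u}
u_S(y,t)=g_{t-S}*h_S(y)-\int_S^t g_{t-s}(y-Z_s)\,(1-f_s)\,ds.
\end{equation}
Given $\varepsilon>0$, call the time $S$ \emph{$W$-accurate} if $|h_t(y)-u_S(y,t)|\le\varepsilon^4W$ whenever
\[
S\le t\le S+10W^2,\qquad \osc[S,t]\le W,\qquad |y-Z_S|\le3W.
\]
The first lemma shows that accuracy is very likely, whatever the configuration.

\begin{lemma}\label{lem:acc}
If $W$ is large and $\lambda$ is small, both in terms of $\varepsilon$, then every finite stopping time $S$ is $W$-accurate with conditional probability at least $1-e^{-c_\varepsilon W}$.
\end{lemma}

\begin{proof}
Take $S=0$. Fix $y$ and $T,r\ge1$, and put $\varphi_s(z)=g_{T-s+r^2}(y-z)$. Red jumps of size one give $h(z)$ the drift $h(z+1)+h(z-1)-2h(z)$, except at $z=X$. There this term, which equals $\xi(1)-\xi(-1)$, is missing.

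By summation by parts, red jumps of size two contribute $O(p_2(T-s+r^2)^{-1/2})$ to the drift of $\int\varphi_sh_s$. Passing from sums to integrals contributes $O((T-s+r^2)^{-3/2})$. Hence, for $t\le T$,
\begin{equation}\label{eq:dynkin}
\int\varphi_th_t-\int\varphi_0h_0=-\int_0^t\varphi_s(X_s)\bigl(\xi_s(1)-\xi_s(-1)\bigr)ds+M_t+R_t+O(1+p_2\sqrt T).
\end{equation}
Here $M$ is the martingale of the red jumps. Its jumps are at most $C/r$ and its predictable quadratic variation is at most $C\sqrt T$. The term $R_t\ge0$ is at most $C/r$ times the number of captures.

Let $r$ be a small constant multiple of $\varepsilon^4W$. Outside an event of probability $e^{-c_\varepsilon W}$, the following hold up to time $10W^2$.
\begin{itemize}
\item $|M|\le r$ for all integers $T\le10W^2+1$ and $|y-Z_0|\le3W+1$, by Bernstein's inequality for martingales.
\item There are at most $W+20\lambda W^2$ leaks and at most $20q_{-2}W^2$ back jumps.
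\item The time $U_t$ spent with $\xi(1)=0$ satisfies $q_1U_t\le W+2\,\#\{\text{forward jumps by time }t\}$, by the exponential martingale of the forward jumps.
\end{itemize}
As long as $\osc[0,t]\le W$, the captures exceed the leaks in number by at most $W$. The forward jumps exceed twice the back jumps by at most $W+2$. So both $U_t$ and the number of captures are $O(W+\lambda W^2)$.

Now use \eqref{eq:dynkin} with $T=\lceil t\rceil$ and $\xi(1)-\xi(-1)=(1-f)-(1-\xi(1))$. Removing the smoothing at scale $r$ costs $O(r)$, because $h$ is Lipschitz and $\int_0^\infty\|g_{s+2r^2}-g_s\|_\infty ds\le Cr$. Replacing $X$ by $Z$ costs $O(\log W)$. The total error is $O(r+\log W+\lambda W+(W+\lambda W^2)/r)$, which is at most $\varepsilon^4W$.
\end{proof}

The second lemma gives crude bounds on the rise.

\begin{lemma}\label{lem:crude}
Let $\lambda$ be small, $w\ge1$, and $I=[\tau(\alpha),\tau(\alpha+w^2)]$. Conditionally on the past at time $\tau(\alpha)$,
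\[
\mathbb P(\rise_{\delta/2}(I)>C)\le C\lambda w^2,\qquad
\mathbb P(\rise_{\delta/2}(I)>w^3)\le Ce^{-cw}.
\]
\end{lemma}

\begin{proof}
Forward jumps, captures, and red jumps from $-1$ to $1$ change $(X,N)$ by $(1,0)$, $(-2,-1)$, and $(0,-1)$. All three vectors have $\Psi_{\delta/2}\le0$. Call an idle jump \emph{undone} if the next two changes of $(X,N)$ are forward jumps. Then $\rise_{\delta/2}(I)\le C(1+\Pi)$, where $\Pi$ counts the leaks and the idle jumps that are not undone.

On the activity clock, leaks occur at rate at most $\lambda$ and idle jumps at rate at most $q_{-2}$. An idle jump leaves sites $1$ and $2$ vacant. It therefore fails to be undone with conditional probability at most $Cq_{-2}/q_1$, and its fate is decided no later than the next back jump. So $\mathbb E\Pi\le C\lambda w^2$, which is the first bound. For the second, there are at most $q_{-2}w^3$ idle jumps except with probability $Ce^{-cw}$. Poisson and binomial tail bounds finish the proof.
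\end{proof}

The third lemma describes the dynamics on a fixed scale as $\lambda\to0$.

\begin{lemma}\label{lem:micro}
Let $w\ge1$ and $I=[\tau(\alpha),\tau(\alpha+3w^2)]$. Outside an event of conditional probability $C\lambda w^2$, either $\osc(I)>w$, or both of the following hold.
\begin{enumerate}
\item[(a)] $\rise_{\delta/2}(I)=0$.
\item[(b)] If $V$ is constant on a subinterval of $I$, then at most one unit of time in that subinterval is frozen after its first unit of activity.
\end{enumerate}
\end{lemma}

\begin{proof}
Stop when $V$ has moved by more than $w$. Counting jumps as in Lemma \ref{lem:acc}, the expected time spent with $\xi(1)=0$ is at most $Cq_{-2}w^2/q_1$. The expected number of red jumps from $-2$ to $-1$ is at most $3w^2$, and each of them makes a capture possible. Call a transition \emph{local} if it is a tagged jump or a red jump involving a site of $[-3,3]$. Outside an event of probability $C\lambda w^2$:
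\begin{itemize}
\item while $\xi(1)=0$, the only local transitions are forward jumps;
\item no red jump of size two lands on $-1$;
\item after each red jump from $-2$ to $-1$, the next local transition is a capture;
\item the time spent with $\xi(1)=0$, plus the time spent waiting for these captures, is at most $1/2$.
\end{itemize}
Then $V$ changes only by $(1,0)$, $(2,0)$ or $(-2,-1)$, which gives (a).

For (b), the first unit of activity contains a time with $\xi(-1)=0$ and $\xi(1)=1$. From then on, while $V$ is constant, site $-1$ can be occupied only during the undoing of an idle jump or during the wait for a capture.
\end{proof}

\section{The Heat Equation with a Sink}\label{sec:heat}

This section is deterministic. Consider a time interval, shifted so that it is $[0,T]$ and $V_0=0$, and write $u=u_0$. Put
\[
m_-(z)=-h_0(-z),\qquad m_+(z)=z-h_0(z),\qquad m=m_-+m_+\qquad(z\ge0).
\]
Thus $m_-$ counts the particles on the left and $m_+$ counts the vacancies on the right. Both are nondecreasing and $1$-Lipschitz, and both vanish at $0$. Define
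\[
n_\pm(t)=2\int_0^\infty g_tm_\pm\,dz,\qquad n=n_-+n_+,\qquad \chi(t)=2\int_0^\infty g_tm'\,dz.
\]
The functions $n_\pm$ are nondecreasing, and $|\chi'(t)|\le C/t$. Taking Laplace transforms shows that
\begin{equation}\label{eq:abel}
\frac{n(t)}2=\int_0^tg_{t-s}(0)\chi(s)\,ds,\qquad g_t*h_0(0)=\int_0^tg_s(0)\,ds-\frac{n(t)}2.
\end{equation}
We will also use
\begin{equation}\label{eq:kernel}
0\le g_s(0)-g_s(z)\le C\min(s^{-1/2},z^2s^{-3/2}).
\end{equation}

The first lemma shows that, when $V$ barely moves, the frozen time has a smooth density.

\begin{lemma}\label{lem:static}
Suppose that $\osc[0,T]\le x$, and that $|h_t(y)-u(y,t)|\le x$ for $t\le T$ and $|y|\le x$. Then, for $0\le s\le t\le T$,
\begin{equation}\label{eq:static}
\Bigl|\int_0^tg_{t-r}(0)(f_r-\chi(r))\,dr\Bigr|\le Cx,\qquad
\Bigl|\int_s^t(f_r-\chi(r))\,dr\Bigr|\le Cx\sqrt{t-s}.
\end{equation}
\end{lemma}

\begin{proof}
We have $u(Z_t,t)=N_t+O(x)=O(x)$. In \eqref{eq:u}, replacing $Z_t$ and $Z_s$ by $0$ costs $O(x)$, by \eqref{eq:kernel}. The first bound now follows from \eqref{eq:abel}. For the second, convolve once more with $s\mapsto g_s(0)$. The convolution of this function with itself equals $1/4$, and its translate by $v$ differs from it by $O(\sqrt v)$ in $L^1$.
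\end{proof}

The second lemma uses the maximality of the sink. If little time is frozen, then $V$ follows the motion of a perfectly absorbing boundary.

\begin{lemma}\label{lem:rigid}
Let $1/\zeta$ be a positive integer, let $\kappa>0$ be small in terms of $\zeta$, and put $x=\kappa\sqrt T$. Suppose that
\begin{enumerate}
\item[(i)] $\osc[0,T]\le x$ and $\int_0^Tf_s\,ds\le\kappa^{5/4}T$;
\item[(ii)] $|h_t(y)-u(y,t)|\le\kappa^3\sqrt T$ for $t\le T$ and $|y|\le3x$;
\item[(iii)] $\rise_\gamma(I)\le\zeta x$ for every $I\subset[0,T]$ of length at most $\kappa^{1/4}T$.
\end{enumerate}
Then
\begin{equation}\label{eq:rigid}
\bigl\|V_t-\bigl(n_+(t)-n_-(t),\,-n_-(t)\bigr)\bigr\|\le C\zeta x\qquad(T/4\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $T=1$ and $x=\kappa$. The notation $o(\kappa)$ refers to $\kappa\to0$ with $\zeta$ fixed. Fix $t\in[1/4,1]$.

\emph{S1. A good time.} Divide $[t-\kappa^{1/4},t]$ into $1/\zeta$ pieces of length $\ell=\zeta\kappa^{1/4}$. By \eqref{eq:tv}, one piece has oscillation at most $C\zeta\kappa$. By averaging, its second half contains a time $t'$ with
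\[
\int_0^{t'}g_{t'-s}(0)f_s\,ds\le C\kappa^{5/4}/\sqrt\ell=o(\kappa).
\]
Splitting the integral at $s=t'-\ell/2$ and using \eqref{eq:kernel}, we also get
\[
\int_0^{t'}\bigl[g_{t'-s}(0)-g_{t'-s}(Z_{t'}-Z_s)\bigr]ds\le C\zeta\kappa+C\kappa^2/\sqrt\ell\le C\zeta\kappa.
\]
By \eqref{eq:abel} and \eqref{eq:static}, $n(t')\le C\kappa$.

On $[1/5,1]$, both $n'$ and $\chi$ are at most $C\int_0^\infty(1+z^2)g_sm\,dz$. Splitting this integral at $z^2=8\log(1/\kappa)$ gives $n'+\chi\le C\log(1/\kappa)(n+\kappa)$. By Gronwall's inequality,
\begin{equation}\label{eq:slow}
n_\pm(t)-n_\pm(t')=o(\kappa),\qquad \sup_{[t',t]}\chi\le C\kappa\log(1/\kappa).
\end{equation}

\emph{S2. An upper bound.} The derivative of $g_{t'}*h_0$ at $0$ is $\frac12+O(\chi(t'))$, and its second derivative is bounded. Evaluate \eqref{eq:u} at $(Z_{t'},t')$ and use \eqref{eq:abel} and S1. This gives
\begin{equation}\label{eq:upper}
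2N_{t'}-Z_{t'}\le-n(t')+C\zeta\kappa.
\end{equation}

\emph{S3. Two lower bounds.} Put $v(y,s)=\kappa^{-1}\int_{y-\kappa}^yu(z,s)\,dz$. This function solves the heat equation on $y\le-2\kappa$. Since $h$ is nondecreasing, (ii) gives $\partial_yv(-2\kappa,s)\ge-2\kappa^2$. The representation by the Neumann heat kernel on this half-line yields, for $s\in\{t',t\}$,
\[
N_s\ge v(-2\kappa,s)-\kappa^3\ge-2\int_0^\infty g_s(z)\,m_-(z+3\kappa)\,dz-C\kappa^2\ge-n_-(s)-C\kappa\chi(s)-C\kappa^2.
\]
The substitution $h(y)\mapsto h(-y)+y$ preserves monotonicity and the form of \eqref{eq:u}. It exchanges $m_-$ with $m_+$ and replaces $N$ by $N-Z$. So, by \eqref{eq:slow},
\begin{equation}\label{eq:lower}
N_s\ge-n_-(s)-o(\kappa),\qquad N_s-Z_s\ge-n_+(s)-o(\kappa).
\end{equation}

\emph{S4. Conclusion.} By \eqref{eq:upper}, both inequalities in \eqref{eq:lower} are equalities at $s=t'$, up to $C\zeta\kappa$. By (iii), the quantity $(1-\rho)N+\rho(N-Z)$ increases by at most $\zeta\kappa$ from $t'$ to $t$. Together with \eqref{eq:slow}, this shows that they are also equalities at $s=t$, up to $C\zeta\kappa$.
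\end{proof}

\begin{remark}\rm
The vector in \eqref{eq:rigid} has norm between $n/2$ and $2n$. For $\gamma\le\delta/4$ it satisfies
\begin{equation}\label{eq:strict}
\Psi_\gamma(n_+-n_-,-n_-)\le-(1-\rho)n_--\rho n_++2\gamma n\le-\delta n/2.
\end{equation}
This strict inequality prevents errors from accumulating over the scales.
\end{remark}

\section{Changing Scales}\label{sec:scales}

This section is also deterministic. Fix a large integer $K$ in terms of $\delta$, and then a small $\varepsilon$ in terms of $K$. Put
\[
\eta=\varepsilon/K^5,\qquad J=\lceil\log_2(2/\varepsilon)\rceil+4.
\]
Throughout the section, $\gamma\in[\delta/8,\delta/4]$ and $0<\beta\le\varepsilon^{4/3}$.

A \emph{scale} is a power $w$ of $K$ with $\eta w\ge100$. A \emph{block} of scale $w$ is a time interval $B=[\tau(jw^2),\tau((j+1)w^2)]$. Its \emph{star} $B^*$ is the union of $B$ and its two neighbors. Its \emph{children} are the $K^2$ blocks of scale $w/K$ that it contains. We write
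\[
F(B)=\int_Bf_s\,ds,\qquad D(B)=\osc(B^*).
\]
A block has length $w^2+F(B)$. It is \emph{flat} if $D(B)\le\varepsilon w$. It is \emph{defective} if it is flat and $F(B)>\beta w^2$. An interval is \emph{$w$-accurate} if all the times $\tau(\alpha)$, $\alpha\in\mathbb N$, that it contains are $w$-accurate.

In the next two lemmas we allow a terminal time $t_*$. All intervals, including those in $F$ and $D$, are then intersected with $[0,t_*]$.

The first lemma excludes isolated long freezes.

\begin{lemma}\label{lem:freeze}
Let $B$ be a block of scale $W=Kw$ such that $B^*$ is $W$-accurate and $D(B)\le W/K^2$. Call a block of scale $w$ \emph{slow} if $F>w^2/10$. If $B^*$ contains at most $K^{3/2}$ slow blocks, then every child of $B$ has $F\le2w^2$.
\end{lemma}

\begin{proof}
Number the $3K^2$ blocks of scale $w$ in $B^*$, and let $b_i$ be the number of slow ones among the first $i$. Let $i_0\ge0$ maximize $b_i-2iK^{-1/2}$. Then $i_0\le K^2/2$, and for every $j$, at most $2jK^{-1/2}$ of the next $j$ blocks are slow.

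Take the start of block $i_0+1$ as the time origin. Let $T$ be the earliest of $t_*$, the end of $B^*$, and $10W^2$. No slow block meets $[0,t_0]$, where $t_0=\sqrt Kw^2/4$, so we may assume $T>t_0$. By Lemma \ref{lem:static} with $x=w/K$, the averages of $f$ and $\chi$ differ by $O(1/K)$ on every subinterval of $[0,T]$ of length at least $w^2$.

Let $t_1$ be the first time in $[t_0,T]$ with $\chi\ge1/2$, or $t_1=T$ if there is none. On subintervals of $[t_0,t_1]$ of length at least $w^2$, the average of $f$ is at most $2/3$. Hence every block has at most $2w^2$ units of frozen time in $[0,t_1]$.

Suppose that $\chi(t_1)\ge1/2$. Since $|\chi'(t)|\le C/t$, we have $\chi\ge2/5$ on $[(1-c)t_1,t_1]$ for some $c>0$. So this interval has at least $ct_1/3$ units of frozen time. Counting slow blocks and other blocks separately, it has at most
\[
\frac{w^2}{10}\Bigl(\frac{ct_1}{w^2}+2\Bigr)+2w^2\cdot2K^{-1/2}\Bigl(\frac{t_1}{w^2}+1\Bigr)<\frac{ct_1}3
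\]
units when $K$ is large, a contradiction. So $t_1=T$. The blocks then take at most $9W^2$ units of time, so the cutoff $10W^2$ is not reached, and the lemma follows.
\end{proof}

The second lemma bounds the frozen time superlinearly in the oscillation.

\begin{lemma}\label{lem:super}
Let $w_i=K^iw_0$, $0\le i\le j$, be scales, and let $x_i>0$ satisfy $2^jx_0\ge2w_0$. For a block of scale $w_i$ put $\hat D=D+x_i$. Let $B_0$ be a block of scale $w_j$ whose star is $w_i$-accurate for all $i$. Suppose that every block $B$ of scale $w_i$, $1\le i\le j$, with $B^*\subset B_0^*$ satisfies
\begin{equation}\label{eq:sum}
\sum\hat D(B')\le C_1\hat D(B).
\end{equation}
The sum is over the blocks $B'$ of scale $w_{i-1}$ with $B'^*\subset B^*$ and $F(B')>\beta w_{i-1}^2$, and $C_1$ depends only on $\delta$. If $\hat D(B_0)\le w_j/K^2$, then
\[
F(B_0)\le\beta w_j^2+3w_j^2\bigl(K^2\hat D(B_0)/w_j\bigr)^{3/2}.
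\]
\end{lemma}

\begin{proof}
Put $c_i=\min(2^{i-1}x_0/w_0,K^{-2})$, so that $c_j=K^{-2}$. We show by induction on $i$ that the blocks of scale $w_i$ under consideration satisfy
\begin{equation}\label{eq:ind}
\hat D\le c_iw_i\quad\Longrightarrow\quad F\le\beta w_i^2+3w_i^2\bigl(\hat D/(c_iw_i)\bigr)^{3/2}.
\end{equation}
For $i=0$ the hypothesis is never met.

Let $B$ have scale $W=w_i$ and $\hat D(B)\le c_iW$, and write $w=w_{i-1}$. By induction, a slow block $B'$ with $B'^*\subset B^*$ has $\hat D(B')>c_{i-1}w/20$. By \eqref{eq:sum}, there are at most $40C_1K+2\le K^{3/2}$ slow blocks in $B^*$. So every child of $B$ has $F\le2w^2$, by Lemma \ref{lem:freeze}.

It follows that the conclusion of \eqref{eq:ind} holds for every child, whether or not its hypothesis does. Summing over the children and using \eqref{eq:sum},
\[
F(B)\le\beta W^2+3w^2\Bigl(\frac{C_1\hat D(B)}{c_{i-1}w}\Bigr)^{3/2}
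\le\beta W^2+3W^2\,\frac{(2C_1)^{3/2}}{\sqrt K}\Bigl(\frac{\hat D(B)}{c_iW}\Bigr)^{3/2}.
\]
This proves \eqref{eq:ind} when $K$ is large.
\end{proof}

For a time $s$ write $s^w=\tau(A_s+w^2)$. We say that $s$ is \emph{$w$-still} if $\|V_r-V_s\|\le\eta w$ for all $r\in[s,s^w]$. A \emph{$w$-descent} from $s$ is a time $t\in(s,s^w]$ such that
\[
V_t\ne V_s,\qquad\Psi_\gamma(V_t-V_s)\le0,\qquad\sup_{r\in[s,t]}\|V_r-V_s\|\le\eta w.
\]
A $w$-descent is also a descent at all larger scales. We call $s$ \emph{$w$-regular} if it is $w$-still or has a $w$-descent. Then
\begin{equation}\label{eq:greedy}
t\le s^w\text{ and all times in }[s,t]\text{ are $w$-regular}\quad\Longrightarrow\quad\rise_\gamma[s,t]\le2\eta w.
\end{equation}
Indeed, start from any time in $[s,t]$ and follow successive descents, until the current time is still or the next descent would pass the target time. The remaining displacement has norm at most $\eta w$.

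An interval $I$ is \emph{$W$-admissible} if it is $w$-accurate for all scales $w\in[W/K^J,W]$, and if for each such scale $w<W$:
\begin{enumerate}
\item[(a)] every $[s,t]\subset I$ with $t\le s^w$ has $\rise_\gamma[s,t]\le K^2\eta w$;
\item[(b)] at most $K/2$ defective blocks of scale $w$ have their stars in $I$.
\end{enumerate}
The third lemma is the main step. Flatness passes to smaller scales, and a motion that starts slowly must be a descent.

\begin{lemma}\label{lem:step}
Let $I$ be $W$-admissible, and let $w=W/K$.
\begin{enumerate}
\item[(i)] Take the end of $I$ as terminal time. If a block of scale $w'\in\{w,W/K^4\}$ has its star in $I$ and $D\le K\varepsilon w'$, then $F\le2\varepsilon^{4/3}w'^2$.
\item[(ii)] If $B$ is a flat block of scale $W$ with $B^*\subset I$, then all its children are flat.
\item[(iii)] Suppose that $s$ is $w$-still, and let $t$ be the first time after $s$ with $\|V_t-V_s\|>\eta W/2$. If $t\le s^W$ and $[s,t]\subset I$, then $t$ is a $W$-descent from $s$.
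\end{enumerate}
\end{lemma}

\begin{proof}
(i) We apply Lemma \ref{lem:super} with $w_0=W/K^J$ and $x_i=\varepsilon w_i$. To verify \eqref{eq:sum}, note that the star of a block $B$ of scale $w_i$ has rise at most $3K^2\eta w_i\le\gamma x_{i-1}/4$. Split the non-flat blocks $B'$ into three families with non-overlapping stars. By \eqref{eq:tv}, their values of $D$ add up to at most $6D(B)/\gamma$, and each has $\hat D\le2D$.

The other blocks in \eqref{eq:sum} are at most $K/2$ defective ones, each with $\hat D\le2x_{i-1}$, and at most two whose stars are cut by the terminal time, each with $\hat D\le\hat D(B)$. This proves \eqref{eq:sum}. Hence
\[
F\le\beta w'^2+3w'^2(2K^3\varepsilon)^{3/2}\le2\varepsilon^{4/3}w'^2.
\]

(ii) Remove the first and the last block of scale $w$ from $B^*$, and let $[0,T]$ be the remaining interval. By (i), its frozen time is at most $2\varepsilon^{4/3}T$, and $T/W^2\in[2.9,3.1]$. Lemma \ref{lem:rigid} applies with $x=\varepsilon W$ and $\zeta=K^{-2}$. Its hypothesis (iii) follows from (a) at scale $w$.

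By \eqref{eq:rigid}, $n(T)\le Cx$. For $t\in[T/4,3T/4]$ we have $|\partial_tg_t|\le Cg_T/T$, so $0\le n_\pm'(t)\le Cx/T$. The star of a child of $B$ lies in this range and has length at most $4w^2$. By \eqref{eq:rigid}, its oscillation is at most $Cx/K^2\le\varepsilon w$.

(iii) Put $x=2\eta W$ and $w'=W/K^4$, so that $\osc[s,t]\le x\le\varepsilon w'$. Since $s$ is $w$-still, $t>s^w$. Let $s_1$ be the start of the first block of scale $w'$ whose star starts after $s$. Then $s_1\le s^w$, so $\|V_{s_1}-V_s\|\le x/K$.

Apply (i) to $[s,t]$. It shows that $T=t-s_1$ lies in $[w^2/2,2W^2]$, and that $[s_1,t]$ has at most $3\varepsilon^{4/3}T$ units of frozen time. Here $\kappa=x/\sqrt T$ lies in $[\eta,3K\eta]$, and (a) bounds the rise at scale $w'$ by $x/K^2$. So Lemma \ref{lem:rigid} applies on $[s_1,t]$ with $\zeta=K^{-2}$, and
\[
V_t-V_s=(n_+-n_-,-n_-)(T)+O(x/K).
\]
The left side has norm at least $x/4$, so $n(T)\ge x/10$. By \eqref{eq:strict},
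\[
\Psi_\gamma(V_t-V_s)\le-\delta x/20+Cx/K<0.
\]
The other requirements of a descent are immediate.
\end{proof}

\section{Renormalization and the Displacement $X_t$}\label{sec:ren}

Fix a large scale $L_0$ in terms of $\varepsilon$, and finally a small $\lambda$ in terms of $L_0$. Put
\[
L_{k+1}=L_k^5,\qquad \gamma_{k+1}=\gamma_k-L_k^{-1/2},\qquad\beta_{k+1}=\beta_k+L_k^{-1},
\]
with $\gamma_0=\delta/4$ and $\beta_0=\varepsilon^{4/3}/2$. Then $\gamma_k\ge\delta/8$ and $\beta_k\le\varepsilon^{4/3}$ for all $k$.

A \emph{$k$-block} is a block of scale $L_k$. We call it \emph{good} if, with $\gamma=\gamma_k$ and $\beta=\beta_k$, for each scale $w\in[L_k/K^J,L_k]$, all its times are $w$-regular and it contains no defective block of scale $w$. Otherwise it is \emph{bad}. The first two $k$-blocks are declared bad. Goodness is determined by the path up to the end of the star. Distances between blocks are measured on the activity clock.

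\subsection{Removing Sparse Failures}

The first lemma is deterministic. It shows that a bounded number of bad blocks is harmless.

\begin{lemma}\label{lem:ren}
Write $L=L_k$ and $w_1=K^JL^4$, and use $\gamma_k,\beta_k$. Let $I$ be an interval, let $W_*\ge L^5$ be a scale, and let $I^+$ be the $W_*^2/2$-neighborhood of $I$. Suppose that
\begin{itemize}
\item at most $20$ of the $k$-blocks meeting $I^+$ are bad;
\item each $k$-block meeting $I^+$ has $\rise_{\delta/2}\le L^3$;
\item $I^+$ is $w$-accurate for all scales $w\in[L/K^J,W_*]$.
\end{itemize}
Then $I$ is $W$-admissible for all scales $W\in[w_1,W_*]$. If moreover $I=B^*$ for a $(k+1)$-block $B$ other than the first two, then $B$ is good.
\end{lemma}

\begin{proof}
\emph{S1. Away from the bad blocks.} We consider the blocks of scale $w\in[L/K^J,W_*/K]$ whose $2w^2$-neighborhoods lie in $I^+$. Call such a block \emph{clean} if this neighborhood meets no bad $k$-block. We claim that a clean block is not defective and that all its times are $w$-regular.

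For $w\le L$ this follows from goodness. Let $B$ be clean and of scale $W=Kw>L$. All smaller blocks in $B^*$ are clean. By induction and \eqref{eq:greedy}, $B^*$ is $W$-admissible. If $B$ is flat, then so are its children, by Lemma \ref{lem:step}(ii), and therefore $F(B)\le\beta_kW^2$.

Now let $s\in B$ be a time that is not $W$-still. By induction, it has a $w$-descent or it is $w$-still. In the second case it has a $W$-descent, by Lemma \ref{lem:step}(iii). This proves the claim.

\emph{S2. Admissibility.} At each scale $w\ge L$ there are at most $120$ blocks that are not clean. This gives condition (b).

For (a), let $w\ge L^4$ and cover $[s,t]$ by at most three blocks of scale $w$. Repeatedly replace the blocks that are not clean by their children, down to scale $L$. This uses at most $120K^2$ clean blocks of each smaller scale, and leaves at most $120$ other $k$-blocks. By \eqref{eq:greedy},
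\[
\rise_{\gamma_k}[s,t]\le6\eta w+\frac{240K^2\eta w}{K-1}+120L^3\le K^2\eta w.
\]
So $I$ is $W$-admissible for $w_1\le W\le W_*$.

\emph{S3. No defects at the next level.} Let $I=B^*$ and $W\in[L^5/K^J,L^5]$. Consider a flat block of scale $W$ in $B$. By repeated use of Lemma \ref{lem:step}(ii), all its sub-blocks of scale $w_1$ are flat. The clean ones have $F\le\beta_kw_1^2$. The others have $F\le w_1^2$, by Lemma \ref{lem:step}(i). So the block has
\[
F\le\beta_kW^2+120w_1^2\le\beta_{k+1}W^2.
\]

\emph{S4. Regularity at the next level.} Let $s\in B$ be a time that is not $W$-still. Starting from $r=s$, repeat the following move as long as $\|V_r-V_s\|<\eta W/4$. Note that from each such $r$, the path moves by more than $\eta W/2$ by time $s^W$.
\begin{itemize}
\item Suppose that $r$ is $w$-still for some scale $w\in[w_1,W/K]$, and take the largest such $w$. Then Lemma \ref{lem:step}(iii) gives a $Kw$-descent from $r$. Follow it.
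\item Otherwise, if $r$ lies in a clean block of scale $w_1$, follow the $w_1$-descent given by S1.
\item Otherwise, go to the end of the block of scale $w_1$ containing $r$, stopping earlier if $\|V-V_s\|$ reaches $\eta W/4$. Here we regard blocks as closed on the left and open on the right.
\end{itemize}
During all these moves $V$ stays within $\eta W$ of $V_s$, so they end before time $s^W$. Moves of the first two kinds change $V$ and have $\Psi_{\gamma_k}\le0$. The third kind occurs at most $120$ times, each with $\Psi_{\gamma_k}\le K^2\eta w_1$.

The procedure therefore stops, and the total displacement $v$ satisfies
\[
\|v\|\ge\eta W/4,\qquad\Psi_{\gamma_k}(v)\le120K^2\eta w_1\le L^{-1/2}\|v\|.
\]
So $\Psi_{\gamma_{k+1}}(v)\le0$, and we have found a $W$-descent from $s$.
\end{proof}

The second lemma bounds the probability of a bad block.

\begin{lemma}\label{lem:prob}
For all $k\ge0$ and $j\ge2$, the $k$-block starting at $\tau(jL_k^2)$ is bad with probability at most $L_k^{-100}$, conditionally on the past at time $\tau((j-2)L_k^2)$.
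\end{lemma}

\begin{proof}
Let $B$ be the block, and first take $k=0$. Let $w_0$ be the largest scale not exceeding $L_0^{1/K}$. We discard three events:
\begin{itemize}
\item $B^*$ is not $w$-accurate for some scale $w\in[w_0,L_0]$;
\item $\rise_{\delta/2}(B^*)$ exceeds the constant in Lemma \ref{lem:crude};
\item the conclusion of Lemma \ref{lem:micro} fails for the star of some block in $B$ of scale at least $L_0/K^J$.
\end{itemize}
Their total probability is at most $L_0^3e^{-c_\varepsilon w_0}+C\lambda L_0^5\le L_0^{-100}$.

Let $w\in[L_0/K^J,L_0]$. If $s\in B$ is not $w$-still, consider the first time at which $V$ has moved by more than $\eta w/2$. The displacement then has $\Psi_{\gamma_0}\le C-\delta\eta w/8\le0$. So $s$ is $w$-regular.

Next take a flat block of scale $w$ in $B$. Its star has zero rise, by Lemma \ref{lem:micro}(a). By Lemma \ref{lem:micro}(b), each sub-block with $F>1$ whose star lies in this star has $D\ge1$. So \eqref{eq:tv} gives \eqref{eq:sum} with $x_i=1$ and $\beta=\beta_0/2$. The condition $2^{\log_K(w/w_0)}\ge2w_0$ holds when $L_0$ is large. Lemma \ref{lem:super} now gives
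\[
F\le\tfrac12\beta_0w^2+3w^2(2K^2\varepsilon)^{3/2}\le\beta_0w^2.
\]
Hence $B$ is good.

For the induction step, let $B$ be a $(k+1)$-block and $L=L_k$. We apply Lemma \ref{lem:ren} with $I=B^*$ and $W_*=L^5$. At most $5L^8$ of the $k$-blocks meet $I^+$. If more than $20$ are bad, then six of the bad ones have indices that are congruent modulo $4$. By successive conditioning, this has probability at most $4(5L^8\cdot L^{-100})^6\le L^{-500}/2$.

By Lemmas \ref{lem:acc} and \ref{lem:crude}, the other two hypotheses fail with probability at most $L^{11}e^{-c_\varepsilon L/K^J}+CL^8e^{-cL}\le L^{-500}/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $W_*=L_k^{21}$ and $I=[0,\tau(W_*^2)]$. At most $2L_k^{40}$ of the $k$-blocks meet $I^+$. By Lemmas \ref{lem:acc}, \ref{lem:crude}, \ref{lem:prob} and the Borel--Cantelli lemma, almost surely the hypotheses of Lemma \ref{lem:ren} hold for all large $k$. Only the first two $k$-blocks are then bad.

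For large $t$, let $w$ be the smallest scale with $w^2\ge t$. Choose $k$ with $K^JL_k^4\le w<K^JL_{k+1}^4$. The interval $I$ is $Kw$-admissible, and $t\le\tau(w^2)$. Condition (a) gives $\Psi_{\delta/8}(V_t-V_0)\le K^2\eta w\le\sqrt t$. Hence, for all large $t$,
\begin{equation}\label{eq:final1}
N_t-\rho X_t+\tfrac\delta8\bigl(|X_t|+|N_t|\bigr)\le2\sqrt t.
\end{equation}

For a bound in the other direction, use \eqref{eq:dynkin} with $T=\lceil t\rceil$ and $r=\sqrt T$. We have $\xi(1)-\xi(-1)\le1$ and $R\ge0$. By Bernstein's inequality and the Borel--Cantelli lemma, almost surely $|M|\le\sqrt T$ for all large $T$ and all integers $|y|\le T^2$.

By A3, $h_0(y)\ge\rho y-\frac\delta{16}|y|-C_{\xi_0}$ for all $y$. Since $h_t$ is Lipschitz, we obtain, for large $t$,
\[
h_t(y)\ge\rho y-\tfrac\delta{16}|y|-C\sqrt t\qquad(|y|\le t^2).
\]
The jump rate of the tagged particle is bounded, so eventually $|X_t|\le t^2$. Taking $y=X_t$,
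\begin{equation}\label{eq:final2}
N_t-\rho X_t\ge-\tfrac\delta{16}|X_t|-C\sqrt t.
\end{equation}
Together, \eqref{eq:final1} and \eqref{eq:final2} give \eqref{eq:main}.\qed

\subsection{Proof of Theorem \ref{thm:mmp}}

Define $h$ as before, and now set $Z=X$ and $f\equiv0$, so that $A_t=t$. No jump of the tagged particle changes $h$. Thus \eqref{eq:dynkin} holds with $R=0$ and $p_2=0$.

The jumps with rates $r_0^+$ and $r_1^-$ change $V$ by $(1,0)$ and $(-1,-1)$. For $\rho\in[\delta,1-\delta]$, both vectors have $\Psi_{\delta/2}\le0$. The other two kinds of jumps have total rate at most $2\lambda$. This gives Lemma \ref{lem:crude}.

As long as the oscillation is at most $W$, the number of jumps of the first two kinds is at most a constant times $W$ plus a constant times the number of the others. The first two kinds occur at rate at least $\min(r_0^+,r_1^-)$ whenever $\xi(1)-\xi(-1)\ne1$. So, as in Lemma \ref{lem:acc}, the time spent in such states is $O(W+\lambda W^2)$ with the required probability. That lemma therefore holds, with constants that also depend on $r_0^+$ and $r_1^-$.

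Lemma \ref{lem:micro} served only to exclude defective blocks, and there are none when $f\equiv0$. Sections \ref{sec:heat}--\ref{sec:ren} use no other property of the dynamics, and they need only $\delta\le\rho\le1-\delta$. The proof of Theorem \ref{thm:main} now applies unchanged.\qed

\end{document}
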